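\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HF}{\widehat{HF}}

\title{Satellite operations create almost no cosmetic surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordon's conjecture that knots have no purely cosmetic surgeries was recently proved in $S^3$ and is open in general $3$-manifolds. We show that, for any satellite knot in a hyperbolic homology sphere, every purely cosmetic pair of slopes other than $\{1,-1\}$ is inherited from a companion. In a closed hyperbolic manifold whose first homology needs three or more generators, every pair is inherited. Both statements follow from a theorem on satellites in arbitrary closed oriented $3$-manifolds.
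\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed oriented $3$-manifold $Y$. We write $E(K)$ for its exterior and $Y_r(K)$ for the result of Dehn surgery with slope $r$. Two distinct slopes $r,s$ form a \emph{purely cosmetic pair} if there is an orientation-preserving homeomorphism $Y_r(K)\to Y_s(K)$. Orientation-reversing coincidences are common, for instance on amphichiral knots. Orientation-preserving ones are expected to occur only for trivial reasons.

\begin{conj}[\cite{Gor91}, \cite{Kir}]\label{conj}
If $E(K)$ is irreducible and is not a solid torus, then the two slopes in any purely cosmetic pair are related by a homeomorphism of $E(K)$.
\end{conj}

The case $Y=S^3$ has been studied the most. Gordon and Luecke \cite{GL89} dealt with the meridian. Work of Ni and Wu \cite{NW}, Hanselman \cite{Han}, and Daemi, Lidman and Miller Eismeier \cite{DLM} left only the pair $\{2,-2\}$. Tao used JSJ-decompositions to treat cable knots \cite{Tao19} and composite knots \cite{Tao22}, and Ren \cite{Ren} reduced the problem to hyperbolic knots. The last pair was excluded in the recent preprint \cite{OAI}.

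\begin{theorem}[\cite{OAI}]\label{sphere}
A non-trivial knot in $S^3$ has no purely cosmetic pair.
\end{theorem}

Much less is known in other manifolds. Boyer and Lines \cite{BL} proved the conjecture for knots in homology spheres with $\Delta_K''(1)\neq0$, and Ichihara, Jong and Tsutsumi \cite{IJT} bounded the number of integral pairs. Pairs containing the meridian have been excluded for non-hyperbolic knots in lens spaces \cite{Mat}, for null-homologous knots in $L$-spaces \cite{Gai}, and for all knots in elliptic manifolds \cite{Lee}. See \cite{Lee} for further results on such pairs.

This article is about satellite knots in general manifolds. A \emph{pattern} is a knot $K$ in a solid torus $V$ that is not contained in a ball and is not isotopic to the core. Suppose $V\subset Y$ has core $J$, and $E(J)$ is irreducible with incompressible boundary. Then $K\subset Y$ is a \emph{satellite} with \emph{companion} $J$. Let $w\ge0$ be the winding number of $K$ in $V$, and let $V_r$ be the result of $r$-surgery on $K$ in $V$.

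We call a purely cosmetic pair $\{r,s\}$ on $K$ \emph{inherited} if $V_r$ and $V_s$ are both solid tori. In that case $K$ is a $0$- or $1$-bridge braid in $V$, and $\{r/w^2,s/w^2\}$ is a purely cosmetic pair on $J$. Such pairs belong to the problem for $J$. For example, $\{\infty,1\}$ is purely cosmetic on the $(1,2)$-cable of $J$ exactly when $\{\infty,1/4\}$ is purely cosmetic on $J$.

The \emph{outermost piece} of a knot exterior is the JSJ-piece that contains the boundary of the neighborhood of the knot. Here is our main result.

\begin{theorem}\label{main}
Let $K$ be a satellite knot in a closed oriented $3$-manifold $Y$, with a companion $J$ such that the outermost piece of $E(J)$ is hyperbolic. Suppose $\{r,s\}$ is a purely cosmetic pair on $K$ that is not inherited. Then $H_1(E(J))\cong\Z\oplus\Z/n$ for some $n\geq1$, and one of the following holds.
\begin{enumerate}
\item The slopes $r,s$ are integers with $\abs{r-s}\le3$. The outermost piece of $E(K)$ is hyperbolic, and its fillings along $r$ and $s$ are both toroidal.
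\item We have $V_r\cong E(J)\cong V_s$ and $w\neq0$, and $Y$ is not an integral homology sphere.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Let $K$, $J$ and $Y$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $b_1(Y)\ge2$, or if $H_1(Y)$ cannot be generated by two elements, then every purely cosmetic pair on $K$ is inherited.
\item If $Y$ is an integral homology sphere, then every purely cosmetic pair on $K$ other than $\{1,-1\}$ is inherited.
\item If $w=0$, then no pair other than $\{1,-1\}$ is purely cosmetic.
\end{enumerate}
\end{cor}

In (2) and (3) slopes are measured with the Seifert framing. No condition is placed on the pattern, on the Floer homology of $Y$, or on the Alexander polynomial of $K$. The condition on $J$ can always be met when $Y$ is hyperbolic, so Corollary \ref{cor} then applies to all satellite knots.

\begin{prop}
Every satellite knot in a closed hyperbolic $3$-manifold $Y$ has a companion $J$ such that the outermost piece of $E(J)$ is hyperbolic.
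\end{prop}

\begin{proof}
Choose $V$ so that $E(J)$ has as few JSJ-pieces as possible. Let $S$ be a JSJ-torus of $E(J)$. It compresses in $Y$, so it bounds a solid torus or lies in a ball. The side $Z$ of $S$ that misses $V$ has incompressible boundary. The other side is not a solid torus, by the choice of $V$, and it is not contained in a ball, because $E(J)$ is irreducible. Hence $Z$ lies in a ball, and $\pi_1(Z)\to\pi_1(Y)$ is trivial.

Let $\Sigma$ be the outermost piece of $E(J)$. By van Kampen's theorem, $\pi_1(Y)$ is the quotient of $\pi_1(\Sigma)$ by the meridian of $V$ and the groups of the other boundary tori. Suppose $\Sigma$ is Seifert fibered. Its fiber generates a cyclic normal subgroup of $\pi_1(Y)$, which must be trivial. So $\pi_1(Y)$ is the group of a compact $2$-orbifold. This is impossible.
\end{proof}

We do not prove Conjecture \ref{conj} in full. Our methods say nothing about hyperbolic knots, and we do not know whether the two cases of Theorem \ref{main} can occur. The preprint \cite{OAI} is needed only when $r,s$ are integers with $\abs{r-s}=4$. For all other pairs, \cite[Corollary 1.4]{DLM} can replace it.

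The proof starts from the classification of surgeries on patterns.

\begin{theorem}[Gabai \cite{Gab}, Scharlemann \cite{Sch}]\label{classification}
Let $K\subset V$ be a pattern and let $r\ne\infty$. Then one of the following holds.
\begin{enumerate}
\item $V_r$ is reducible, $K$ is a cable of a knot in $V$, and $r$ is the slope of the cabling annulus.
\item $V_r$ is a solid torus, $K$ is a $0$- or $1$-bridge braid with $w\ge2$, and the meridian of $V_r$ is the non-integral slope $r/w^2$.
\item $V_r$ is irreducible and has incompressible boundary.
\end{enumerate}
\end{theorem}

The first two cases are handled by homology and simplicial volume. In the third, we follow the torus $\partial V$ under the iterates of a cosmetic homeomorphism. Unless the surgeries create new tori, or the homeomorphism exchanges the two sides of $\partial V$, this produces a purely cosmetic pair in $S^3$. Comparing JSJ-pieces is the method of \cite{Tao19}. Iterating the homeomorphism and re-embedding part of the manifold in $S^3$ is the method of \cite{Ren}.

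The exchange of sides also arises in \cite{Ren}, where it is excluded because $E(J)$ has an $S^3$ filling. We have no such filling. Instead we observe that the square of the homeomorphism acts on $\partial V$ as an Anosov map, and we evaluate the rank of Heegaard Floer homology on its irrational eigendirections.

\section{The JSJ-decompositions of satellite knot complements}

\begin{notation*}
All $3$-manifolds are compact, connected and oriented, and all homeomorphisms between them preserve orientation. We write $Z(t)$ for the filling of $Z$ along a slope $t$, and $\Delta(t,t')$ for the distance between slopes. If $U$ is a submanifold containing $K$, then $U_r$ is the result of $r$-surgery on $K$ in $U$.

Put $T=\partial V$. Let $P$ be the exterior of $K$ in $V$, and let $X$ be the outermost piece of $P$. Let $m,\ell$ be a meridian and a longitude of $V$, with $m\cdot\ell=1$. If $Y$ is a homology sphere, we take $\ell$ to be the Seifert longitude of $J$. The choice of $\ell$ identifies $V$ with an unknotted solid torus in $S^3$. It thus gives a knot $K_0\subset S^3$ and a meridian and longitude $\mu,\lambda$ for $K$.

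In $H_1(P)$ we have $m=w\mu$ and $\lambda=w\ell$. Hence $H_1(V_{p/q})\cong\Z\oplus\Z/\gcd(p,w)$. The kernel of $H_1(T;\Q)\to H_1(V_{p/q};\Q)$ is spanned by $pm+qw^2\ell$ if $w\ne0$, and by $m$ if $w=0$.
\end{notation*}

We call a $3$-manifold \emph{admissible} if it is irreducible and its boundary consists of incompressible tori. An admissible manifold splits along its JSJ-tori into hyperbolic and Seifert fibered pieces, and homeomorphisms preserve this splitting up to isotopy; see \cite[Chapter 1]{AFW}.

For an admissible manifold $Z$, let $\|Z\|$ be the simplicial volume, and let $c(Z)$ be the sum of $\abs{\chi}$ over the base orbifolds of the Seifert fibered pieces. We set $\kappa(Z)=(\|Z\|,c(Z))$ and order these pairs lexicographically. For a solid torus we set $\kappa=(0,0)$. We use two standard facts.

\begin{lemma}\label{kappa}
\leavevmode
\begin{enumerate}
\item Suppose $Z$ is obtained by gluing admissible manifolds along boundary tori. Then $Z$ is admissible, its hyperbolic pieces are those of the parts, and $\kappa(Z)$ is the sum of the values of $\kappa$ on the parts. A gluing torus adjacent to a hyperbolic piece is a JSJ-torus.
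\item If a boundary torus of an admissible manifold $Z$ lies in a hyperbolic piece, then $\|Z(t)\|<\|Z\|$ for every slope $t$ on that torus.
\end{enumerate}
\end{lemma}

\begin{proof}
The JSJ-decomposition of $Z$ arises from those of the parts by absorbing copies of $T^2\times I$ and merging Seifert fibered pieces with matching fibers. Euler characteristics add under merging, and $\|Z\|$ is proportional to the total volume of the hyperbolic pieces \cite{Som}. This gives (1).

Simplicial volume is subadditive under gluing along arbitrary tori, and it strictly decreases when a hyperbolic manifold is filled \cite[Section 6.5]{Thu}. (For a non-hyperbolic filling, compare with the hyperbolic orbifold filling along a large multiple of $t$.) This gives (2).
\end{proof}

Next we describe the pieces of $P$. The following is Budney's description of knot complements, applied to the satellite of the figure-eight knot with pattern $K$.

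\begin{theorem}[{\cite[Section 2 and Theorem 4.18]{Bud}}]\label{budney}
The piece $X$ is one of the following:
\begin{enumerate}
\item a cable space, whose fiber has an integral slope on $K$;
\item the product of a circle and a planar surface with at least three boundary components, whose fiber is the meridian of $K$;
\item a hyperbolic link exterior such that $X(\infty)$ is the exterior of an unlink.
\end{enumerate}
Each JSJ-torus of $P$ bounds in $V$ either a solid torus containing $K$, or a copy of the exterior of a non-trivial knot in $S^3$ that misses $K$. Removing disjoint knot exteriors of the second kind from $V$ leaves the exterior of an unlink. The slopes that bound disks in it are $m$ and the meridians of the removed knot exteriors.
\end{theorem}

We also need to know how a homeomorphism can act on boundary tori.

\begin{theorem}[McCullough \cite{McC}]\label{mcc}
Suppose a self-homeomorphism of a $3$-manifold restricts on the boundary to a product of Dehn twists about disjoint essential curves. Then this restriction is isotopic to that of a product of twists along disks and annuli whose boundary circles are isotopic to those curves.
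\end{theorem}

\begin{lemma}\label{sign}
Let $C\not\cong T^2\times I$ be admissible, with $n\ge1$ boundary tori. Suppose a homeomorphism $f\colon C\to C$ permutes them cyclically. Then $f^n$ acts by $\pm1$ on the first homology of each boundary torus.
\end{lemma}

\begin{proof}
Let $\Psi$ be the action on one boundary torus. The actions on the others are conjugate to $\Psi$ by maps that preserve the boundary orientation. If the JSJ-piece at this torus is hyperbolic, then $\Psi$ has finite order. Otherwise the piece has at most two Seifert fibrations up to isotopy, so $\Psi^2$ fixes a slope. Thus either $\Psi$ has finite order or $\Psi^2$ is a non-zero power of a Dehn twist.

In the second case, $f^{2n}$ twists all boundary tori by the same non-zero amount. There are no compressing disks, and a twist along an annulus contributes twists of opposite handedness at its two ends. This contradicts Theorem \ref{mcc}.

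Suppose $\Psi\neq\pm1$ has finite order. Then $\Psi$ has no real eigenvector, so the quadratic form $x\mapsto x\cdot f^n_*x$ is definite on the real homology of each boundary torus, always with the same sign. It is therefore definite on $H_1(\partial C;\R)$. But it vanishes on the kernel of $H_1(\partial C;\R)\to H_1(C;\R)$, which is an $f_*$-invariant Lagrangian subspace. This is a contradiction.
\end{proof}

\section{JSJ-decompositions and Dehn surgeries on satellite knots}

Theorem \ref{sphere} gives a rigidity statement for surgeries in a solid torus.

\begin{lemma}\label{relative}
Let $K$ be a knot in a solid torus $U$ that is not contained in a ball. If a homeomorphism $U_r\to U_s$ acts by $\pm1$ on $H_1(\partial U)$, then $r=s$.
\end{lemma}

\begin{proof}
Embed $U$ in $S^3$ as a neighborhood of the figure-eight knot. Then $K$ becomes a non-trivial knot. The figure-eight exterior has an involution that acts by $-1$ on the boundary, so the given homeomorphism extends to the two closed surgered manifolds. Now apply Theorem \ref{sphere}.
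\end{proof}

We collect the results on exceptional fillings that we use.

\begin{theorem}\label{exceptional}
Let $Z$ be the exterior of a hyperbolic link in $S^3$ with at least two components. Let $t\neq t'$ be slopes on one boundary torus.
\begin{enumerate}
\item If $Z(t)$ has compressible boundary, then $Z(t')$ is irreducible \cite{Sch}.
\item If $Z(t)$ is a solid torus, $Z(t')$ is toroidal and $\Delta(t,t')\ge2$, then $Z(t')$ is a union of two Seifert fibered spaces \cite[Corollary A.2]{GL04}.
\item If the link has at least three components, $Z(t)$ is reducible and $Z(t')$ is toroidal, then $\Delta(t,t')=1$ \cite[Theorem 4.1]{Wu}.
\item If $Z(t)$ and $Z(t')$ are toroidal and $\Delta(t,t')\ge4$, then $Z$ is the exterior of the Whitehead link, the two-bridge link $3/10$, or the $(-2,3,8)$-pretzel link \cite{Gor98}, \cite[Theorem 1.1 and Lemma 24.2]{GW}. These are fillings of the magic manifold, and their toroidal fillings have no hyperbolic pieces \cite{MP}.
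\end{enumerate}
\end{theorem}

\begin{lemma}\label{outer}
Suppose $V_r$ and $V_s$ are admissible and $r\ne s$.
\begin{enumerate}
\item Each of $X(r)$ and $X(s)$ is admissible or a solid torus.
\item Suppose $X$ is hyperbolic, and each of $X(r),X(s)$ is toroidal and has a hyperbolic piece. Then $r,s$ are integers and $\abs{r-s}\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r\ne\infty$, and $r$ is not a cabling slope. So if $X$ is Seifert fibered, then $r$ is not its fiber, and $X(r)$ is irreducible. If $X$ is hyperbolic, then $X(\infty)$ has compressible boundary, and $X(r)$ is irreducible by Theorem \ref{exceptional}(1). An irreducible manifold with a compressible boundary torus is a solid torus. The same applies to $s$, which proves (1).

For (2), note that $X(\infty)$ is a solid torus if $X$ has two boundary components, and is reducible otherwise. Parts (2) and (3) of Theorem \ref{exceptional} show that $r,s$ are integers. Part (4) bounds their distance.
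\end{proof}

\begin{lemma}\label{drop}
If $r\ne\infty$ is not an integer, then $\kappa(V_r)<\kappa(P)$.
\end{lemma}

\begin{proof}
By Theorem \ref{classification}, $V_r$ is admissible or a solid torus. We induct on the number of JSJ-pieces of $P$. If $X$ is hyperbolic, use Lemma \ref{kappa}(2).

Otherwise $r$ is not the fiber of $X$, by Theorem \ref{budney}. So $X(r)$ is Seifert fibered, and its base has larger Euler characteristic than that of $X$. If $X(r)$ is admissible, the claim follows from Lemma \ref{kappa}(1). If not, then $X$ is a cable space and $X(r)$ is a solid torus. The claim is then clear when $P=X$. When $P\neq X$, the manifold $V_r$ is a non-integral filling of the pattern exterior $P\setminus X$, and induction applies.
\end{proof}

\section{Heegaard Floer homology and Dehn surgeries on satellite knots}

In this section we study homeomorphisms that exchange the two sides of $T$. Floer homology is taken with coefficients in $\Z/2$. For a rational homology sphere, $\dim\HF-\abs{H_1}$ is a non-negative even integer, and it is zero exactly for $L$-spaces.

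\begin{theorem}[Hanselman--Rasmussen--Watson \cite{HRW}]\label{norm}
Let $Z$ be a $3$-manifold with torus boundary and $b_1(Z)=1$. There is a seminorm $n_Z$ on $H_1(\partial Z;\R)$ such that $\dim\HF(Z(t))=n_Z(t)$ for every slope $t$ other than the rational longitude.
\end{theorem}

This is the pairing theorem of \cite{HRW} applied to $Z$ and a solid torus. When the immersed curve of $Z$ is pulled tight, it consists of straight segments with displacement vectors $d_j$. Then $n_Z(t)=\sum_j\abs{t\cdot d_j}$, where segments are counted with the dimensions of their local systems. A correction is needed only for components parallel to $t$, and these occur only when $t$ is the rational longitude.

\begin{theorem}[{Rasmussen--Rasmussen \cite[Sections 1 and 2]{RR}}]\label{simple}
Let $L$ be a knot of genus $\gamma$ in an integral homology sphere, and suppose $E(L)$ has two different $L$-space fillings. Then the non-zero coefficients of the symmetrized Alexander polynomial $\Delta_L$ are $\pm1$ and alternate in sign, and the top term is $+t^\gamma$. In particular, $\Delta_L''(1)\ge0$, with equality only if $\gamma=0$.
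\end{theorem}

\begin{theorem}[Boyer--Lines \cite{BL}]\label{boyerlines}
If a knot $K$ in an integral homology sphere has a purely cosmetic pair, then $\Delta_K''(1)=0$.
\end{theorem}

\begin{prop}\label{swap}
Let $K\subset Y$ be a satellite knot and let $r\ne s$. Suppose a homeomorphism $h\colon Y_r\to Y_s$ takes $V_r$ onto $E(J)$ and $E(J)$ onto $V_s$. Then $w\ne0$, and $Y$ is not an integral homology sphere.
\end{prop}

\begin{proof}
Let $g$ be the action of $h$ on $H_1(T)$. Since $h$ exchanges the sides of $T$, we have $\det g=-1$. So $g^2=\tau g+1$, where $\tau$ is the trace of $g$. The homeomorphism $h\circ h\colon V_r\to V_s$ acts by $g^2$. By Lemma \ref{relative}, $\tau\neq0$. Then $\tau^2+4$ is not a square, so $g^2$ has no rational eigenvector. If $w=0$, then $m$ would be such an eigenvector. Hence $w\neq0$.

Now suppose that $Y$ is a homology sphere. Comparing the homology of $Y_r$ and $Y_s$, we may write $r=p/q$ and $s=p/q'$ with $p>0$. Here $q,q'\neq0$, since $V_r$ and $V_s$ are not solid tori. Since $H_1(V_r)\cong H_1(E(J))\cong\Z$, we have $\gcd(p,w)=1$. Put $u=qw^2$ and $u'=q'w^2$. After exchanging $r$ with $s$ and $h$ with $h^{-1}$ if necessary, we assume $u<u'$. The longitudes of $V_r$ and $V_s$ are
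\[
\lambda_r=pm+u\ell,\qquad \lambda_s=pm+u'\ell .
\]
The map $g$ takes longitudes to longitudes. Replacing $g$ by $-g$ does not change $g^2$, so we may assume $g\lambda_r=\ell$. Then $g\ell=\lambda_s$, because $\det g=-1$. From $g^2=\tau g+1$ we get $\tau=u'-u>0$.

Let $\nu>\tau$ be the positive root of $\nu^2=\tau\nu+1$, and put
\[
y_1=u+\nu=u'+\nu^{-1},\qquad y_2=u-\nu^{-1}=u'-\nu .
\]
The vectors $v_i=pm+y_i\ell$ satisfy $gv_1=\nu v_1$ and $gv_2=-\nu^{-1}v_2$. We also have
\begin{equation}\label{identities}
u'\nu-u\nu^{-1}=\tau y_1,\qquad u'\nu^{-1}-u\nu=-\tau y_2 .
\end{equation}

Let $n_r,n_s$ be the seminorms of $V_r,V_s$ given by Theorem \ref{norm}. Define convex functions on $\R$ by
\[
\alpha(y)=\frac{n_r(pm+y\ell)}{p},\qquad \beta(y)=\frac{n_s(pm+y\ell)}{p}.
\]
For a slope $t\neq\pm\lambda_r$ we have $\abs{H_1(V_r(t))}=\abs{\lambda_r\cdot t}$. By continuity, $n_r(t)\ge\abs{\lambda_r\cdot t}$ for all real classes $t$. In particular $\alpha(y)\ge\abs{y-u}$. The homeomorphism $h\circ h$ gives $n_r=n_s\circ g^2$. So there are numbers $c_1,c_2\ge1$ with
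\begin{equation}\label{eigen}
\alpha(y_1)=c_1\nu,\quad \beta(y_1)=c_1\nu^{-1},\quad
\alpha(y_2)=c_2\nu^{-1},\quad \beta(y_2)=c_2\nu .
\end{equation}

Next let $t$ be a slope on $T$ other than $m,\lambda_r,\lambda_s$. The fillings of $P(t)$ along $r$, $s$ and $\infty$ are the rational homology spheres $V_r(t)$, $V_s(t)$ and $V(t)$. The last is a lens space of order $\abs{t\cdot m}$. Apply the seminorm of $P(t)$ to the identity
\[
q'(p\mu+q\lambda)-q(p\mu+q'\lambda)=(q'-q)p\mu .
\]
The triangle inequality, multiplied by $w^2$, gives
\[
\bigl|\abs{u'}\,n_r(t)-\abs{u}\,n_s(t)\bigr|\le p\tau\abs{t\cdot m}.
\]
By homogeneity and continuity this holds for all real classes $t$. Therefore
\begin{equation}\label{triangle}
\bigl|\abs{u'}\,\alpha(y)-\abs{u}\,\beta(y)\bigr|\le\tau\abs{y}\qquad\text{for all }y\in\R .
\end{equation}

We claim that $V_r(t)$ is an $L$-space for all slopes $t$ near $\ell$. It suffices to find two classes on which $n_r$ agrees with the linear form $t\mapsto\lambda_r\cdot t$, and whose positive cone is an open set containing $\ell$. Indeed, by convexity the two functions then agree on that cone.

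\emph{Case 1: $u$ and $u'$ have the same sign.} By \eqref{identities} and \eqref{eigen}, the left side of \eqref{triangle} at $y_i$ equals $c_i\tau\abs{y_i}$. Since $y_i$ is irrational, it is non-zero. Hence $c_1=c_2=1$. The classes $v_1$ and $-v_2$ have the required property, because $v_1-v_2$ is a positive multiple of $\ell$.

\emph{Case 2: $u<0<u'$.} Put $a=-u$ and $b=u'$. These are positive integers, and $\nu>\tau=a+b$. Now \eqref{identities}, \eqref{eigen} and \eqref{triangle} give
\[
c_1\le\frac{b\nu^2+a}{b\nu^2-a},\qquad c_2\le\frac{a\nu^2+b}{a\nu^2-b}.
\]
Consider the convex function $e(y)=\alpha(y)-(y-u)$. We have $b\nu^2-a>a\nu$, because $b\nu^2\ge\nu^2>(a+1)\nu$. We have $a\nu^2-b>a\nu$, because $\nu(\nu-1)>b$. Hence
\[
e(y_1)=\nu(c_1-1)\le\frac{2a\nu}{b\nu^2-a}<2,\qquad
e(y_2)=\frac{c_2+1}{\nu}\le\frac{2a\nu}{a\nu^2-b}<2 .
\]
Since $y_2<0<y_1$, it follows that $e(0)<2$. But
\[
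e(0)=\dim\HF(V_r(m))-\abs{H_1(V_r(m))}
\]
is a non-negative even integer. So $e(0)=0$ and $n_r(m)=a=\lambda_r\cdot m$. Taking $y=0$ in \eqref{triangle} gives $n_s(m)=b$.

Put $m'=-g^{-2}m$. Then $n_r(m')=b$ and $\lambda_r\cdot m'=-\lambda_s\cdot m=b$. From $pm=\lambda_r+a\ell=\lambda_s-b\ell$ and $g^{-1}=g-\tau$ we get $pm'=b\ell-(1+b\tau)\lambda_r$. Thus $(1+b\tau)m+m'$ is a positive multiple of $\ell$, and the classes $m,m'$ have the required property. This proves the claim.

By the claim, $E(J)\cong V_r$ has infinitely many $L$-space fillings. Its boundary is incompressible, so $\Delta_J''(1)>0$ by Theorem \ref{simple}. The claim also shows that $S^3_r(K_0)=V_r(\ell)$ is an $L$-space, so $\Delta_{K_0}''(1)\ge0$. The satellite formula $\Delta_K(t)=\Delta_{K_0}(t)\Delta_J(t^w)$ now gives
\[
\Delta_K''(1)=\Delta_{K_0}''(1)+w^2\Delta_J''(1)>0 .
\]
This contradicts Theorem \ref{boyerlines}.
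\end{proof}

\section{Proof of the main theorem}

Throughout this section, $K$, $J$, $r$ and $s$ are as in Theorem \ref{main}, and $h\colon Y_r\to Y_s$ is a homeomorphism. We first dispose of the first two cases of Theorem \ref{classification}.

\begin{lemma}\label{admissible}
Both $V_r$ and $V_s$ are admissible.
\end{lemma}

\begin{proof}
Suppose $V_r$ is reducible. Then $K$ is a $(p,q)$-cable of a knot $K'\subset V$, with $q\ge2$ and $r=pq$. The exterior $E(K')$ in $Y$ is admissible. We use Gordon's description of the fillings of a cable space \cite[Lemma 7.2]{Gor83}. It gives $Y_r=Y_{p/q}(K')\#L(q,p)$.

If $\Delta(r,s)\ge2$, then $Y_s$ is the union of $E(K')$ and an admissible Seifert fibered space. Such a manifold has no lens space summand. If $\Delta(r,s)=1$, then $Y_s=Y_{s/q^2}(K')$, and $\Delta(p/q,s/q^2)=q$. Let $k$ be a prime dividing $q$. The slopes $p/q$ and $s/q^2$ span the same line in $H_1(\partial E(K');\Z/k)$, so the two surgeries on $K'$ have isomorphic first homology with $\Z/k$ coefficients. The summand $L(q,p)$ then makes $H_1(Y_r;\Z/k)$ larger than $H_1(Y_s;\Z/k)$. Both cases are impossible. So $V_r$ is irreducible, and so is $V_s$.

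The pair is not inherited, so we may assume that $V_s$ is admissible. If $V_r$ were a solid torus, Lemma \ref{kappa} would give $\|Y_r\|<\|E(J)\|\le\|Y_s\|$.
\end{proof}

\begin{lemma}\label{embeds}
The manifold $E(J)$ embeds in both $V_r$ and $V_s$. Consequently $H_1(E(J))\cong\Z\oplus\Z/n$ for some $n\ge1$.
\end{lemma}

\begin{proof}
The torus $T$ is adjacent to a hyperbolic piece of $E(J)$. So the JSJ-pieces of $Y_r$ are those of $E(J)$ together with those of $V_r$, and likewise for $s$. In particular, $V_r$ and $V_s$ have the same number of pieces. We may assume that $h$ takes JSJ-tori to JSJ-tori.

Suppose $E(J)$ does not embed in $V_r$. Put $A_0=V_r$. As long as $h(A_i)$ lies in the interior of $E(J)$, call it $A_{i+1}$ and regard it as a subset of $Y_r$. The $A_i$ are pairwise disjoint, because $A_0$ misses all the others and $h$ is injective. Each is a union of JSJ-pieces, so the process stops at some $A_k$.

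The manifold $h(A_k)$ is bounded by a single JSJ-torus of $Y_s$. It does not contain $E(J)$, and it does not lie in the interior of $E(J)$. Hence it contains $V_s$ or is contained in $V_s$. Counting pieces gives $h(A_k)=V_s$.

Let $C$ be the closure of $E(J)\setminus(A_1\cup\dots\cup A_k)$. It contains the outermost piece of $E(J)$. The map $h$ restricts to a self-homeomorphism of $C$ that permutes its $k+1$ boundary tori cyclically. By Lemma \ref{sign}, the homeomorphism $h^{k+1}\colon V_r\to V_s$ acts by $\pm1$ on $H_1(T)$. This contradicts Lemma \ref{relative}. So $E(J)$ embeds in $V_r$, and by symmetry in $V_s$.

We may assume $r\ne0$. Then $E(J)$ embeds in $S^3_r(K_0)$, whose first homology is finite cyclic. Let $Z$ be the closure of its complement. For any field $F$, the Mayer--Vietoris sequence gives
\[
\dim H_1(E(J);F)+\dim H_1(Z;F)\le2+\dim H_1(S^3_r(K_0);F).
\]
Also $\dim H_1(Z;F)\ge1$. So $H_1(E(J);F)$ has dimension one for $F=\Q$, and at most two for every $F$. This determines the form of $H_1(E(J))$.
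\end{proof}

If $X(r)$ and $X(s)$ are admissible, then $Y_r$ and $Y_s$ are obtained by gluing them to the same manifold $E(K)\setminus X$. By Lemma \ref{kappa}(1),
\begin{equation}\label{same}
X(r)\text{ and }X(s)\text{ have the same hyperbolic pieces, and }c(X(r))=c(X(s)).
\end{equation}

\begin{lemma}\label{periodic}
Suppose $X(r)$ and $X(s)$ are admissible, and either both are hyperbolic or neither has a hyperbolic piece. Then, after an isotopy, $h$ takes $V_r$ onto $E(J)$ and $E(J)$ onto $V_s$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of JSJ-tori of $E(K)$ that lie in the boundary of a hyperbolic piece of $Y_r$. It contains $T$, and by hypothesis the slope $s$ gives the same set. Two members of $\mathcal S$ can be parallel in $Y_r$ only if they bound $X(r)\cong T^2\times I$. In that case $X(s)\cong T^2\times I$ by \eqref{same}, and we discard one of the two, keeping $T$.

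Now, in both $Y_r$ and $Y_s$, the set $\mathcal S$ is the family of all JSJ-tori adjacent to hyperbolic pieces. So we may assume that $h$ permutes the members of $\mathcal S$. It then induces a permutation of the regions into which $\mathcal S$ cuts $Y$. Here the region containing $K$ is identified with its two surgered versions.

One of $V$ and $E(J)$ contains at most half of the regions. Call it $U_0$, and let $U_0,\dots,U_{n-1}$ be its orbit under the permutation. Each $U_i$ is bounded by a single torus $T_i$. They all contain the same number of regions, which is at most half, so their interiors are disjoint. If two of them share a boundary torus, then they are $V$ and $E(J)$, and the lemma holds. Suppose instead that the $U_i$ are pairwise disjoint, and let $C$ be the closure of their complement in $Y$. We derive a contradiction.

\emph{Case 1: $K$ lies in some $U_i$.} Then $U_i$ is a solid torus, by Theorem \ref{budney}. The manifold $C$ is admissible and is not $T^2\times I$, and $h$ restricts to a self-homeomorphism of $C$. By Lemma \ref{sign}, the homeomorphism $h^n\colon(U_i)_r\to(U_i)_s$ acts by $\pm1$ on $H_1(T_i)$. This contradicts Lemma \ref{relative}.

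\emph{Case 2: $K$ lies in $C$.} Then $U_0=E(J)$, and $h^n$ is a self-homeomorphism of $E(J)$. By Lemma \ref{sign}, it acts by $\pm1$ on $H_1(T)$. Lemma \ref{relative} shows that $n\ge2$.

By Theorem \ref{budney}, the manifolds $U_1,\dots,U_{n-1}$ are exteriors of knots in $S^3$, and $C$ is the exterior of an unlink. Choose bases $m_i,\ell_i$ of $H_1(T_i)$ such that $m_i$ bounds a disk in $C$. For a suitable longitude $\lambda$ of $K$ and integers $w_i$, we have $m_i=w_i\mu$ and $\lambda=\sum w_i\ell_i$ in $H_1(C\setminus K)$. Let $\Lambda_r$ be the kernel of $H_1(\partial C;\R)\to H_1(C_r;\R)$, and define $\Lambda_s$ in the same way. These are Lagrangian subspaces, and $h_*\Lambda_r=\Lambda_s$.

Suppose some $w_i$ is non-zero. Choose a real combination $z$ of the $m_i$ that is homologous to $\mu$. Then $\Lambda_{a/b}$ is spanned by $az+b\sum w_i\ell_i$ and the classes $\sum x_im_i$ with $\sum x_iw_i=0$. So $\Lambda_r$ and $\Lambda_s$ are distinct and meet in codimension one.

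Identify $H_1(T_0;\R)$ with $\mathbb C$ so that the intersection form is the area form, and use $h$ to carry this identification to the other tori. Then $H_1(\partial C;\R)=\mathbb C^n$, and $h_*$ is a signed permutation matrix. For a Lagrangian $\Lambda$, let $\delta(\Lambda)$ be the square of the complex determinant of an orthonormal basis of $\Lambda$. Since $\det h_*=\pm1$, we have $\delta(\Lambda_r)=\delta(\Lambda_s)$. On the other hand, $\Lambda_r$ and $\Lambda_s$ have orthonormal bases that differ only by multiplying the last vector by some $e^{i\theta}\neq\pm1$. So $\delta(\Lambda_s)=e^{2i\theta}\delta(\Lambda_r)\ne\delta(\Lambda_r)$, a contradiction.

Hence all $w_i$ vanish, and $\Lambda_r=\Lambda_s$ is the span of the $m_i$. It follows that $h$ takes the slope $m=m_0$ to $m_1$. Therefore $Y=U_0(m_0)\cong U_1(m_1)=S^3$. This contradicts Theorem \ref{sphere}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
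The statement about $H_1(E(J))$ is Lemma \ref{embeds}. For the rest we induct on the number of JSJ-pieces of $P$. By Lemmas \ref{admissible} and \ref{outer}(1), each of $X(r)$ and $X(s)$ is admissible or a solid torus.

Suppose $X(r)$ is a solid torus. Then $X\neq P$, and $X$ is the exterior of $K$ in a smaller solid torus $V'\subset V$. The core $K'$ of $V'$ is a pattern in $V$ with exterior $P'=P\setminus X$. By Theorem \ref{classification}, $V_r$ is a non-integral filling of $P'$. If $X(s)$ were admissible, Lemmas \ref{drop} and \ref{kappa}(1) would give
\[
\kappa(V_r)<\kappa(P')\le\kappa(V_s),
\]
and hence $\kappa(Y_r)<\kappa(Y_s)$. So $X(s)$ is also a solid torus. Thus $K'$ has a purely cosmetic pair of non-integral slopes that is not inherited from $J$. By induction, conclusion (2) holds for $K'$. The winding number of $K$ in $V'$ is non-zero, so (2) holds for $K$. The same argument applies if $X(s)$ is a solid torus.

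We may now assume that $X(r)$ and $X(s)$ are admissible, so that \eqref{same} holds. If one of them is hyperbolic, then so is the other. Indeed, suppose $X(r)$ is hyperbolic. Then $X(s)$ has exactly one hyperbolic piece, and it is homeomorphic to $X(r)$. Since $c(X(s))=0$, every other piece is a twisted $I$-bundle over the Klein bottle, which has a single boundary torus. So $\partial X(s)$ lies in the hyperbolic piece. It accounts for all the boundary tori of that piece, so there are no other pieces.

If both fillings are hyperbolic, or if neither has a hyperbolic piece, then Lemma \ref{periodic} and Proposition \ref{swap} give conclusion (2). Otherwise $X$ is hyperbolic, and each filling is toroidal and has a hyperbolic piece. Then Lemma \ref{outer}(2) gives conclusion (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $H_1(Y)$ is a quotient of $H_1(E(J))$, which gives (1). In (2) and (3), the knot $K$ is null-homologous, and the second conclusion of Theorem \ref{main} is excluded. So a pair that is not inherited consists of integers $r,s$ with $\abs{r-s}\le3$. Since $H_1(Y_r)\cong H_1(Y)\oplus\Z/r$, we have $s=-r$, and hence $\{r,s\}=\{1,-1\}$. Finally, no pair is inherited when $w=0$, by Theorem \ref{classification}.
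\end{proof}

\end{document}
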